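\documentclass[reqno,11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\M}{\sqrt{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of the small Deborah number limit]
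{A short proof of the small Deborah number limit for compressible fluid-particle flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the hydrodynamic limit from the Vlasov--Fokker--Planck/compressible Navier--Stokes system to the Navier--Stokes--Smoluchowski system, in the setting of Fang, Qi and Wen (arXiv:2602.14412). Global well-posedness of both systems and the remainder estimate follow from one linear estimate, uniform in the Deborah number $\e^2$. The original statement needs a correction at low frequencies: particle inertia lowers the speed of sound, and we give admissible data for which the claimed uniform energy bound fails. Under the original hypotheses, we prove that bound up to time $\e^{-2}$, and for all time once the limiting flow is slowed by the factor $(1+\e^2)^{-1/2}$. No slowing is needed for $\dot H^{-1}$ data and small $\e$. The global pointwise convergence at rate $\e$ holds exactly as originally stated.
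\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model}

Light particles suspended in a viscous compressible fluid are described by the scaled Vlasov--Fokker--Planck/compressible Navier--Stokes (VFP-CNS) system
\begin{equation}\label{VFP}
\left\{
\begin{aligned}
&\p_t f^\e+\frac1\e v\cdot\n f^\e=\frac1{\e^2}\dv_v\big[\n_v f^\e+(v-\e u^\e)f^\e\big],\\
&\p_t(\rho^\e u^\e)+\dv(\rho^\e u^\e\otimes u^\e)+\n P(\rho^\e)+Lu^\e=\frac1\e\int_{\R^3}(v-\e u^\e)f^\e\,dv,\\
&\p_t\rho^\e+\dv(\rho^\e u^\e)=0 .
\end{aligned}
\right.
\end{equation}
Here $x,v\in\R^3$, and differential operators without a subscript act in $x$. The pressure is $P(\rho)=A\rho^\gamma$ with $A>0$, $\gamma>1$, and $L=-\mu\Delta-(\mu+\lambda)\n\dv$ with $\mu>0$, $\mu+\lambda>0$. We put $\kappa=P'(1)$ and work near the equilibrium $(M,0,1)$, where $M=(2\pi)^{-3/2}e^{-|v|^2/2}$.

As $\e\to0$, one expects $(f^\e,u^\e,\rho^\e)\to((1+m_0)M,u_0,1+h_0)$, where $V_0=(m_0,u_0,h_0)$ solves the Navier--Stokes--Smoluchowski (NSS) system
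\begin{equation}\label{NSS}
\left\{
\begin{aligned}
&\p_t m_0+\dv j_0=0,\qquad j_0:=(1+m_0)u_0-\n m_0,\\
&(1+h_0)(\p_t u_0+u_0\cdot\n u_0)+\n P(1+h_0)+Lu_0+\n m_0=0,\\
&\p_t h_0+\dv[(1+h_0)u_0]=0 .
\end{aligned}
\right.
\end{equation}

\subsection{Previous results and our contributions}\mbox{}

\smallskip
\textit{Previous results on well-posedness.}
For fixed $\e$, global solutions near equilibrium were constructed for incompressible fluids by Goudon--He--Moussa--Zhang \cite{GHMZ} and Carrillo--Duan--Moussa \cite{CDM}. For compressible models, see Li--Mu--Wang \cite{LMW} and, in critical spaces, Li--Shou \cite{LS}.

\smallskip
\textit{Previous results on the hydrodynamic limit.}
The light particle regime was introduced by Goudon--Jabin--Vasseur \cite{GJV}. Carrillo--Goudon \cite{CG} derived compressible limit models formally, and Mellet--Vasseur \cite{MV} justified a different scaling by relative entropy. For light particles in an incompressible fluid, convergence rates are due to Fang--Qi--Wen \cite{FQW2} and, in two dimensions, to Choi--Jung \cite{CJ} and Li--Wen \cite{LW}.

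The closest work is Fang--Qi--Wen \cite{FQW}, which contains the only argument we know for the global-in-time limit from \eqref{VFP} to \eqref{NSS} in strong norms. The expansion below (with $\theta=1$) and the functionals in our theorem are theirs. Their argument estimates a nonlinear remainder system term by term. It combines six energy functionals and a separate lemma on the pressure, and it refers elsewhere for local existence and for the theory of \eqref{NSS}.

\smallskip
\textit{Mathematical challenges and our contributions.}
The difficulties are the singular coupling and the uniformity in time. We treat them as follows.
\begin{itemize}
\item We do not derive a nonlinear remainder system. We prove one linear estimate with a source in the velocity flux (Proposition \ref{linear}). Every singular nonlinear term is such a source, and is handled by the Cauchy--Schwarz inequality.
\item That estimate and one Lipschitz bound give global existence, uniqueness and stability, for \eqref{VFP} and \eqref{NSS} together. The limit theorem is the stability estimate applied to the expansion. Since we divide by $\e$ only at the end, the pressure produces no singular term.
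\item The defect of the expansion is computed exactly (Lemma \ref{defect}). One of its terms resonates with long sound waves, and for this reason \cite[Theorem 1.1]{FQW} is not true as printed (Proposition \ref{counter}). A change of time scale cancels that term.
\end{itemize}

The tools are classical. Keeping the linearized entropy dissipation as a single square follows \cite{GHMZ}. The macro-micro decomposition and the moment estimate come from \cite{DFT,CDM}, and the cross term for the density from Matsumura--Nishida \cite{MN}. For contraction in a weaker norm see \cite{Majda}, and for energy estimates in negative Sobolev spaces see \cite{GW}. Rescaling time to remove a resonance is the Poincar\'e--Lindstedt device, and the slowing of sound by suspended particles is familiar from dusty gases \cite{Marble}. No result of \cite{FQW} is used.

\subsection{Notations}\mbox{}

(i) Constants, including those implicit in $\lesssim$ and $\sim$, depend only on $A,\gamma,\mu,\lambda$ unless indicated otherwise.

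(ii) $\|\cdot\|_s$ and $\la\cdot,\cdot\ra_s$ are the norm and inner product of $H^s_x$ or $H^s_xL^2_v$, so they involve only $x$-derivatives. The symbol $H^s$ means $H^s_{x,v}$ for functions of $(x,v)$ and $H^s_x$ for functions of $x$. In $L^pH^s$, the $L^p$ norm is in time. We set $\Lambda=(-\Delta)^{1/2}$ and $\|\phi\|_{\dot H^{-1}}=\|\Lambda^{-1}\phi\|_0$.

(iii) The weighted norms are
\[
\|\phi\|_\nu^2=\|\n_v\phi\|_0^2+\|(1+|v|^2)^{1/2}\phi\|_0^2,\qquad
\|\phi\|_{s,\nu}^2=\sum_{|\alpha|+|\beta|\le s}\|\p_x^\alpha\p_v^\beta\phi\|_\nu^2 .
\]

(iv) The moments of the kinetic unknown $\phi$ under discussion are $a=\int\phi\M\,dv$ and $b=\int\phi\, v\M\,dv$. We write $\PP\phi=(a+b\cdot v)\M$ and $\phi^\perp=\phi-\PP\phi$.

\subsection{Main results}

For the limiting system, define
\[
\E_{ma}=\|m_0\|_6^2+\|(u_0,h_0)\|_5^2,\qquad
\D_{ma}=\|\n m_0\|_6^2+\|(\p_tm_0,\n u_0)\|_5^2+\|(\p_tu_0,\n h_0)\|_4^2 .
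\]
Let $e_0^2$ be the value of $\E_{ma}$ at the initial datum $V_0^{in}=(m_0^{in},u_0^{in},h_0^{in})$.

\begin{proposition}\label{limit}
If $e_0$ is small enough, then \eqref{NSS} has a unique solution $V_0\in C([0,\infty);H^5)$, and
\begin{equation}\label{limit-est}
\sup_{t\ge0}\big(\E_{ma}(t)+t\|\n V_0(t)\|_4^2\big)+\int_0^\infty\D_{ma}\,dt\lesssim e_0^2 .
\end{equation}
\end{proposition}

We take initial data for \eqref{VFP} of the form
\begin{equation}\label{data}
f^{\e,in}=(1+m_0^{in}+\e v\cdot j_0^{in})M+\e g^{in}\M,\quad
u^{\e,in}=u_0^{in}+\e u^{in},\quad \rho^{\e,in}=1+h_0^{in}+\e\rho^{in},
\end{equation}
where $j_0^{in}=j_0|_{t=0}$, and set $\E^{in}=\|(g^{in},u^{in},\rho^{in})\|_{H^4}^2+e_0^2$. Let
\[
\theta=1\qquad\text{or}\qquad\theta=\theta_\e:=(1+\e^2)^{-1/2}.
\]
For each of these two values, define the remainder $(g,u,\rho)$ by
\begin{equation}\label{expansion}
\begin{aligned}
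f^\e(t)&=\big[1+m_0(\theta t)+\e\theta\, v\cdot j_0(\theta t)\big]M+\e g(t)\M,\\
u^\e(t)&=\theta u_0(\theta t)+\e u(t),\qquad \rho^\e(t)=1+h_0(\theta t)+\e\rho(t),
\end{aligned}
\end{equation}
and put
\begin{align*}
\E_\theta&=\|(g,u,\rho)\|_{H^4}^2+\E_{ma},\\
\D_\theta&=\frac1{\e^2}\big(\|g^\perp\|_{4,\nu}^2+\|b-\e u\|_4^2\big)+\|\n u\|_4^2+\|(\p_tu,\n\rho,\n a)\|_3^2+\D_{ma}.
\end{align*}
Then $\E_1$ is the energy of \cite[Theorem 1.1]{FQW}, $\D_1$ controls the dissipation there, and $\E_1(0)=\E^{in}$.

\begin{theorem}\label{main}
There is $\delta>0$ such that the following holds whenever $0<\e\le1$ and $\E^{in}\le\delta$.

\textup{(i)} The problem \eqref{VFP}, \eqref{data} has a unique global solution such that, for either value of $\theta$,
\begin{equation}\label{class}
(g,u,\rho)\in C([0,\infty);H^4),\qquad (g,\n_vg,u,\n u,\rho)\in L^2_{loc}([0,\infty);H^4).
\end{equation}
If also $\Lambda^{-1}(V_0^{in},g^{in},u^{in},\rho^{in})\in H^4$, then $L^2_{loc}$ can be replaced by $L^2$.

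\textup{(ii)} For $\theta=\theta_\e$,
\begin{equation}\label{est-slow}
\sup_{t\ge0}\E_{\theta_\e}(t)+\int_0^\infty\D_{\theta_\e}\,dt\lesssim\E^{in}.
\end{equation}

\textup{(iii)} For $\theta=1$ and every $0<T\le\infty$,
\begin{equation}\label{est-one}
\sup_{0\le t<T}\E_1(t)+\int_0^T\D_1\,dt\lesssim\E^{in}+\e^2\min\big\{Te_0^2,\ \|V_0^{in}\|_{\dot H^{-1}}^2\big\}.
\end{equation}
\end{theorem}

The next statement is \cite[Corollary 1.1]{FQW}. It involves no change of time and no additional hypothesis.

\begin{corollary}\label{pointwise}
If $0<\e\le1$ and $\E^{in}\le\delta$, then for all $t\ge0$ and $x,v\in\R^3$,
\[
|f^\e-(1+m_0)M|+|u^\e-u_0|+|\rho^\e-(1+h_0)|\lesssim\e\,(\E^{in})^{1/2}.
\]
\end{corollary}

As printed, \cite[Theorem 1.1]{FQW} asserts two things beyond Theorem \ref{main}: that \eqref{est-one} holds without its last term, and that \eqref{class} always holds with $L^2$ in place of $L^2_{loc}$. Both fail.

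\begin{proposition}\label{counter}
Let $\widehat\psi(\xi)=\eta|\xi|^{-7/5}\mathbf 1_{|\xi|\le1}$, with $\eta>0$ small and fixed.

\textup{(i)} Let $m_0^{in}=\psi$, $g^{in}=v\cdot\n\psi\M$ and $(u_0^{in},h_0^{in},u^{in},\rho^{in})=0$, so that \eqref{data} is $((1+\psi)M,0,1)$. Then $\sup_{t\ge0}\E_1(t)\gtrsim\e^{-1}\E^{in}$ for all small $\e$.

\textup{(ii)} Let $\rho^{in}=\psi$ and let the other data vanish. Then $(u,\rho)\notin L^2(0,\infty;L^2)$.
\end{proposition}

\begin{remark}
These data satisfy all the hypotheses of \cite{FQW}, including smallness of $V_0^{in}$ in $H^6$ and $\int u_0^{in}dx=0$. The step of \cite{FQW} that fails is the bound for $B_{1212}$ with $|\alpha|=0$ in the proof of Lemma 3.2 there. In it, the $\dot H^{-1}$ norm of $\p_tu_0+\p_t\n m_0$ is replaced by an $L^2$ norm.
\end{remark}

\begin{remark}
By (iii), the estimate claimed in \cite{FQW} holds unchanged on $[0,\e^{-2}]$. It holds unchanged on $[0,\infty)$ as soon as $\e\|V_0^{in}\|_{\dot H^{-1}}\le e_0$. For example, this covers every integrable $V_0^{in}$ once $\e$ is small, depending on $V_0^{in}$.
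\end{remark}

Section \ref{sec:formal} contains the algebra, Section \ref{sec:energy} the estimates, and Section \ref{sec:proofs} the proofs of the results above. The routine solvability of the linear problem is checked in Appendix \ref{app}.

\section{Formal analysis}\label{sec:formal}

\subsection{A common form of the two systems}

Let $\A=\n_v+\frac v2$ and $\A^*=-\n_v+\frac v2$. Then
\begin{equation}\label{ladder}
\A+\A^*=v,\qquad \A\big[(a+b\cdot v)\M\big]=b\M,\qquad
\LL:=\A^*\cdot\A=-\Delta_v+\tfrac14|v|^2-\tfrac32 .
\end{equation}
Given a vector field $w(t,x)$ and sources $(G,S,R)$, consider the following linear system for $Y=(F,U,h)$:
\begin{equation}\label{lin}
\left\{
\begin{aligned}
&\e\p_tF+v\cdot\n F+\A^*\cdot(W-G)=0,\\
&\p_tU+LU+\kappa\n h=K+S,\\
&\p_th+\dv(U+wh)=\dv R,
\end{aligned}
\right.
\qquad
\begin{aligned}
W&:=\e^{-1}\A F-U\M,\\
K&:=\int_{\R^3}(W-G)\M\,dv .
\end{aligned}
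\end{equation}
By the \emph{case $\e=0$} of \eqref{lin} we mean that $F$ and $G$ do not depend on $v$, and that the first equation and the definitions of $W,K,a$ are replaced by
\[
\p_tF+\dv(U+G)=\Delta F,\qquad W=\n F,\qquad K=-\n F,\qquad a=F .
\]
The \emph{nonlinear system} is \eqref{lin} with $w=U$ and $(G,S,R)=\N(Y)$, where
\[
\N(Y)=\big(UF,\ \mathcal S(U,h),\ 0\big),\qquad
\mathcal S(U,h)=-h\p_tU-(1+h)U\cdot\n U-\big(P'(1+h)-\kappa\big)\n h .
\]
For $\e=0$ this is \eqref{NSS}, with $Y=V_0$. For $\e>0$ it is \eqref{VFP}, with $(f^\e,u^\e,\rho^\e)=(M+\M F,U,1+h)$. Indeed,
\[
\n_vf^\e+(v-\e U)f^\e=\e\M\,(W-UF),\qquad \dv_v(\M\,\Psi)=-\M\A^*\cdot\Psi,
\]
and integrating the first identity in $v$ shows that the drag force is $K$.

\subsection{The defect of the expansion}

Let $V_0$ solve \eqref{NSS}, and set
\[
(\bar m,\bar U,\bar h,\bar\jmath)(t)=(m_0,\theta u_0,h_0,\theta j_0)(\theta t),\qquad
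g_1=\bar\jmath\cdot v\M,\qquad \bar F=\bar m\M+\e g_1 .
\]
With $\bar Y=(\bar F,\bar U,\bar h)$, the expansion \eqref{expansion} reads $Y-\bar Y=\e(g,u,\rho)$.

\begin{lemma}\label{defect}
$\bar Y$ solves \eqref{lin} with $w=\bar U$ and sources $\N(\bar Y)+(G_*,S_*,0)$, where
\begin{align*}
G_*={}&\e(\n g_1-\bar Ug_1)+\big[(1-\theta)\n\bar m+\e^2\p_t\bar\jmath\,\big]\M,\\
S_*={}&\big[\theta^2(1+\e^2)-1\big]\p_tu_0\\
&+(\theta^2-1)\big[h_0\p_tu_0+(1+h_0)u_0\cdot\n u_0\big]+(\theta-1)Lu_0+\e^2\theta^2\p_t(m_0u_0-\n m_0).
\end{align*}
In $S_*$, the function $V_0$ and its derivatives are evaluated at time $\theta t$.
\end{lemma}

\begin{proof}
The rescaling preserves the continuity equation and gives $\p_t\bar m+\dv\bar\jmath=0$. By \eqref{ladder}, we have $v\M=\A^*\M$ and $v\cdot\n g_1=(\dv\bar\jmath)\M+\A^*\cdot\n g_1$. Hence
\[
\e\p_t\bar F+v\cdot\n\bar F=\A^*\cdot\Xi,\qquad \Xi:=(\n\bar m+\e^2\p_t\bar\jmath)\M+\e\n g_1 .
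\]
So the kinetic equation holds with $G=W+\Xi$. Since $W=(\bar\jmath-\bar U)\M=(\bar m\bar U-\theta\n\bar m)\M$, this is $G=\bar U\bar F+G_*$. The corresponding force is $K=-\n\bar m-\e^2\p_t\bar\jmath$. The defect in the momentum equation is therefore
\[
\theta^2(1+h_0)(\p_tu_0+u_0\cdot\n u_0)+\theta Lu_0+\n P(1+h_0)+\n m_0+\e^2\theta^2\p_tj_0 .
\]
Subtracting the second equation of \eqref{NSS} gives $S_*$.
\end{proof}

The first term of $S_*$ is the resonant one. It appears because the mixture at rest has mass density $1+\e^2$, and it vanishes exactly when $\theta=\theta_\e$.

\section{Energy estimate}\label{sec:energy}

\subsection{Energy and dissipation norms}

In this section $0\le\e\le1$ and $s\in\{3,4,5\}$. On a time interval $(0,T)$ with $T\le\infty$, define
\begin{align*}
\|Y\|_{X^s}^2&=\|Y\|_{L^\infty H^s}^2+\int_0^T\big(\|\n U\|_s^2+\|(\p_tU,\n h)\|_{s-1}^2\big)dt,\\
[Y]_s^2&=\int_0^T\big(\e^{-2}\|F^\perp\|_{s,\nu}^2+\e^{-2}\|b-\e U\|_s^2+\|\n a\|_{s-1}^2\big)dt,\\
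\|(G,S,R)\|_{N^s}^2&=\int_0^T\big(\|G\|_{H^s}^2+\|S\|_{H^{s-1}\cap\dot H^{-1}}^2+\|R\|_{s+1}^2\big)dt .
\end{align*}
For $\e=0$ we put $[Y]_s=\|\n F\|_{L^2H^s}$ instead.

On $\R^3$, Sobolev's inequalities give $\|w\|_{L^\infty}\lesssim\|\n w\|_1$ for $w\in H^2$, and $\|\phi\psi\|_0\lesssim\|\phi\|_k\|\psi\|_l$ for integers $k,l\ge0$ with $k+l\ge2$. Leibniz' rule and the embedding $L^{6/5}\subset\dot H^{-1}$ then give, for $w,h$ independent of $v$,
\begin{gather}
\|w\phi\|_{H^k}\lesssim\|\n w\|_{k-1}\|\phi\|_{H^k}\quad(2\le k\le6),\qquad
\|w\phi\|_{\dot H^{-1}}\lesssim\|w\|_1\|\phi\|_0,\label{product}\\
\|\p_x^\alpha\dv(wh)-w\cdot\n\p_x^\alpha h\|_0\lesssim\|\n w\|_s\|h\|_s\quad(|\alpha|\le s).\label{commutator}
\end{gather}

\subsection{Energy estimate of the linear system}

\begin{proposition}\label{linear}
There are $\omega,C_0>0$, independent of $\e$ and $T$, with the following property. Let $w\in L^\infty H^s$ satisfy $\|\n w\|_{L^2H^s}\le\omega$, and let $Y^{in}\in H^s$ and $(G,S,R)\in N^s$. Then \eqref{lin} has exactly one solution in $L^\infty H^s$ with datum $Y^{in}$. This solution is continuous with values in $H^s$, and
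\begin{equation}\label{lin-est}
\|Y\|_{X^s}+[Y]_s\le C_0\big(\|Y^{in}\|_{H^s}+\|(G,S,R)\|_{N^s}\big).
\end{equation}
\end{proposition}

\begin{proof}
We prove \eqref{lin-est} as an a priori estimate for $T<\infty$. Appendix \ref{app} justifies it by truncation and proves the other assertions. Write \eqref{lin-est} as $Z\le C_0I$, and put $\Q=I^2+IZ+\omega Z^2$. It suffices to show $Z^2\lesssim\Q$ and then take $\omega$ small.

\smallskip
\textbf{Step 1: The basic energy.}
Pair the first equation with $F$, using $\e^{-1}\A F=W+U\M$ if $\e>0$. For $\e>0$ and $\e=0$ alike,
\[
\frac12\frac d{dt}\|F\|_s^2+\|W\|_s^2+\la K,U\ra_s=\la G,W\ra_s .
\]
Add the other two equations, paired with $U$ and $\kappa h$. The force and the linear pressure cancel, so
\[
\frac12\frac d{dt}\big(\|(F,U)\|_s^2+\kappa\|h\|_s^2\big)+\|W\|_s^2+\mu\|\n U\|_s^2
\le\la G,W\ra_s+\la S,U\ra_s+\kappa\la\dv(R-wh),h\ra_s .
\]
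The first term on the right is at most $\frac12\|G\|_s^2+\frac12\|W\|_s^2$. The others satisfy
\begin{align*}
|\la S,U\ra_s|&\lesssim\|S\|_{H^{s-1}\cap\dot H^{-1}}\|\n U\|_s,\\
|\la\dv(R-wh),h\ra_s|&\lesssim\big(\|R\|_{s+1}+\|\n w\|_s\|h\|_s\big)\|\n h\|_{s-1}.
\end{align*}
For the last bound, move the divergence onto $h$ when $\alpha=0$. When $\alpha\ne0$, use \eqref{commutator} and $2\la w\cdot\n y,y\ra_0=-\la y\dv w,y\ra_0$ with $y=\p_x^\alpha h$. Since $\|K\|_s\le\|W\|_s+\|G\|_s$, we obtain
\begin{equation}\label{step1}
\sup_t\|Y\|_s^2+\int_0^T\|(W,K,\n U)\|_s^2\,dt\lesssim\Q .
\end{equation}

\textbf{Step 2: The fluid density.}
The last two equations of \eqref{lin} give
\[
\frac d{dt}\la U,\n h\ra_{s-1}+\kappa\|\n h\|_{s-1}^2
=\la K+S-LU,\n h\ra_{s-1}+\la\dv U,\dv(U+wh-R)\ra_{s-1}.
\]
Integrate in time and use \eqref{step1}, \eqref{product} and Young's inequality. This yields $\|\n h\|_{L^2H^{s-1}}^2\lesssim\Q$. The momentum equation then yields $\|\p_tU\|_{L^2H^{s-1}}^2\lesssim\Q$. The proof is complete if $\e=0$, so let $\e>0$.

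\smallskip
\textbf{Step 3: The particle density.}
By \eqref{ladder}, $\e W=\A F^\perp+(b-\e U)\M$, and the two terms are orthogonal in $L^2_v$. The Gaussian Poincar\'e inequality $\|F^\perp\|_0\le\|\A F^\perp\|_0$ and the formula for $\LL$ show that $\|\A F^\perp\|_0\sim\|F^\perp\|_\nu$. Thus \eqref{step1} contains the bound
\begin{equation}\label{micro}
\frac1{\e^2}\int_0^T\Big(\sum_{|\alpha|\le s}\|\p_x^\alpha F^\perp\|_\nu^2+\|b-\e U\|_s^2\Big)dt\lesssim\Q .
\end{equation}
In particular $\|\n b\|_{L^2H^{s-1}}^2\lesssim\Q$. With $\Gamma=\int v\otimes v\,F^\perp\M\,dv$, the moments of the kinetic equation are
\[
\e\p_ta+\dv b=0,\qquad \e\p_tb+\n a+\dv\Gamma+K=0 .
\]
They imply
\[
\e\frac d{dt}\la b,\n a\ra_{s-1}+\|\n a\|_{s-1}^2=\|\dv b\|_{s-1}^2-\la K+\dv\Gamma,\n a\ra_{s-1}.
\]
Hence $\|\n a\|_{L^2H^{s-1}}^2\lesssim\Q$, and therefore $\int_0^T\|\n F\|_{s-1}^2dt\lesssim\Q$.

\smallskip
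\textbf{Step 4: Velocity derivatives.}
Let $\p=\p_x^\alpha\p_v^\beta$ with $|\alpha|+|\beta|\le s$. The commutator of $\p$ with $\e v\cdot\n+\LL$ is a combination, with bounded coefficients, of operators $\p'$ and $v_i\p'$ with $\p'$ of order at most $s$. The commutator of $\p$ with $\A^*$ has constant coefficients and order less than $s$. Consequently, for any $\phi$,
\begin{equation}\label{garding}
\la\p(\e v\cdot\n+\LL)\phi,\p\phi\ra_0\ge\tfrac18\|\p\phi\|_\nu^2-C\|\phi\|_{H^s}^2,\qquad
|\la\p\A^*\cdot G,\p\phi\ra_0|\lesssim\|G\|_{H^s}\|\p\phi\|_\nu .
\end{equation}
Take $\phi=F^\perp$. Since $\PP$ commutes with $\LL$,
\[
\e^2\p_t\phi+(\e v\cdot\n+\LL)\phi=\e(\A^*\cdot G+B),\qquad B:=\PP(v\cdot\n F-\A^*\cdot G)-v\cdot\n\PP F .
\]
If $\beta\ne0$, then $|\alpha|\le s-1$, so $\|\p B\|_0\lesssim\|\n F\|_{s-1}+\|G\|_s$. Writing $\sum'$ for the sum over all $\p$ with $\beta\ne0$, we get
\[
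\frac d{dt}{\sum}'\|\p\phi\|_0^2+\frac1{8\e^2}{\sum}'\|\p\phi\|_\nu^2
\lesssim\frac1{\e^2}\|\phi\|_{H^s}^2+\|G\|_{H^s}^2+\|\n F\|_{s-1}^2 .
\]
The Fourier transform in $v$ shows that $\|\phi\|_{H^s}^2\le\sigma\sum'\|\n_v\p\phi\|_0^2+C_\sigma\|\phi\|_s^2$ for every $\sigma>0$. For small $\sigma$ the first part is absorbed on the left, and the second is controlled by \eqref{micro}. Since $\|F\|_{H^s}^2\lesssim\|F\|_s^2+\sum'\|\p\phi\|_0^2$, integration in time gives $Z^2\lesssim\Q$.
\end{proof}

\subsection{Estimates of the nonlinear system}

\begin{lemma}\label{lipschitz}
If $\|Y\|_{X^s},\|Y'\|_{X^s}\le r$ and $r$ is small, then $\|\N(Y)-\N(Y')\|_{N^s}\lesssim r\|Y-Y'\|_{X^s}$.
\end{lemma}

\begin{proof}
The first component is bilinear, and $\|UF\|_{L^2H^s}\lesssim\|\n U\|_{L^2H^{s-1}}\|F\|_{L^\infty H^s}$ by \eqref{product}. The second has the form $\Psi(z)Dz$, where $z=(U,h)$, $Dz=(\p_tU,\n U,\n h)$, and $\Psi$ is analytic near $0$ with $\Psi(0)=0$. As $H^{s-1}$ is a Banach algebra, the power series of $\Psi$ gives $\|\Psi(z)-\Psi(z')\|_{s-1}\lesssim\|z-z'\|_{s-1}$. By \eqref{product},
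\[
\|\Psi(z)Dz-\Psi(z')Dz'\|_{H^{s-1}\cap\dot H^{-1}}\lesssim\|z-z'\|_{s-1}\|Dz\|_{s-1}+\|z'\|_{s-1}\|D(z-z')\|_{s-1}.
\]
Now take the $L^2$ norm in time.
\end{proof}

\begin{lemma}[Stability]\label{stability}
There is $r_0>0$ with the following property. Let $Y$ solve the nonlinear system, and let $Y'$ solve \eqref{lin} with $w=U'$ and sources $\N(Y')+\mathcal R$. If $\|Y\|_{X^s}$, $\|Y'\|_{X^s}$ and $\|h'\|_{L^\infty H^{s+1}}$ are at most $r_0$, then
\[
\|Y-Y'\|_{X^s}+[Y-Y']_s\lesssim\|(Y-Y')(0)\|_{H^s}+\|\mathcal R\|_{N^s}.
\]
\end{lemma}

\begin{proof}
The difference solves \eqref{lin} with $w=U$ and sources
\begin{equation}\label{difference}
\N(Y)-\N(Y')-\big(0,0,(U-U')h'\big)-\mathcal R .
\end{equation}
By Lemma \ref{lipschitz} and \eqref{product}, their $N^s$ norm is at most $Cr_0\|Y-Y'\|_{X^s}+\|\mathcal R\|_{N^s}$. Apply Proposition \ref{linear} and absorb the first term.
\end{proof}

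\begin{proposition}[Global solutions]\label{global}
Let $s\in\{4,5\}$, and let $\|Y^{in}\|_{H^s}$ be smaller than a suitable constant independent of $\e\in[0,1]$. Then the nonlinear system has a solution $Y\in C([0,\infty);H^s)$ with
\[
\|Y\|_{X^s}+[Y]_s\le r:=2C_0\|Y^{in}\|_{H^s}\qquad\text{on }(0,\infty).
\]
It is unique among solutions with $Y\in C([0,\infty);H^4)$ and $U\in L^2_{loc}([0,\infty);H^5)$.
\end{proposition}

\begin{proof}
The ball $\{\|Y\|_{X^s}\le r\}$ is complete for the $X^{s-1}$ distance, by weak lower semicontinuity of the norms. For $Y$ in the ball, let $\Phi(Y)$ solve \eqref{lin} with datum $Y^{in}$, $w=U$ and sources $\N(Y)$. Proposition \ref{linear} and Lemma \ref{lipschitz} give
\[
\|\Phi(Y)\|_{X^s}+[\Phi(Y)]_s\le r/2+Cr^2\le r .
\]
The difference $\Phi(Y)-\Phi(Y')$ solves \eqref{lin} with zero datum, $w=U$ and sources \eqref{difference}, where now $\mathcal R=0$ and the factor $h'$ multiplying $U-U'$ is the last component of $\Phi(Y')$. That factor is bounded by $r$ in $L^\infty H^s$. The same two results at level $s-1$ give $\|\Phi(Y)-\Phi(Y')\|_{X^{s-1}}\le Cr\|Y-Y'\|_{X^{s-1}}$. So $\Phi$ has a fixed point $Y$.

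Let $Y'$ be another solution in the stated class, equal to $Y$ on $[0,t_0]$ for some $t_0\ge0$. By continuity, $\|Y'\|_{H^4}\le r_0/2$ and $1+h'\ge1/2$ on some interval $[t_0,t_0+\tau]$. There the momentum equation gives $\p_tU'\in L^2H^3$. After reducing $\tau$, we have $\|Y'\|_{X^4}\le r_0$ on this interval, and Lemma \ref{stability} with $s=3$ gives $Y'=Y$ on it. Hence $Y'=Y$ for all time.
\end{proof}

The last lemma is not needed for \eqref{est-slow} or Corollary \ref{pointwise}.

\begin{lemma}[Low frequencies]\label{low}
The solution in Proposition \ref{global} satisfies
\[
\|(a,U,h)\|_{L^2(0,\infty;L^2)}\lesssim r+\|\Lambda^{-1}Y^{in}\|_{H^4}.
\]
\end{lemma}

\begin{proof}
Use the momentum $p=(1+h)U$ in place of $U$. Then $(F,p,h)$ solves \eqref{lin} with $w=0$ and sources $(G_0,\dv\Sigma,0)$, where
\begin{equation}\label{conservative}
\begin{aligned}
G_0&=U(F-h\M)\quad\text{if }\e>0,\qquad\quad G_0=U(F-h)\quad\text{if }\e=0,\\
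\Sigma&=-p\otimes U-\mu\n(hU)-\big[(\mu+\lambda)\dv(hU)+P(1+h)-P(1)-\kappa h\big]\mathrm{Id}.
\end{aligned}
\end{equation}
All these terms are at least quadratic, so \eqref{product} gives
\[
\|\Lambda^{-1}G_0\|_{H^4}+\|\Sigma\|_{H^3\cap\dot H^{-1}}\lesssim r\|(U,h)\|_4,\qquad \|\Lambda^{-1}(h^{in}U^{in})\|_4\lesssim r^2 .
\]
For $T<\infty$, apply Proposition \ref{linear} with $s=4$ and $w=0$ to the datum and sources obtained by applying $\Lambda^{-1}$. By uniqueness at level $s=3$, $\Lambda$ maps the resulting solution to $(F,p,h)$. Thus, on $(0,T)$,
\[
\|(a,p,h)\|_{L^2L^2}\lesssim r+\|\Lambda^{-1}Y^{in}\|_{H^4}+r\|(U,h)\|_{L^2H^4}.
\]
Since $\|(U,h)\|_{L^2H^4}\lesssim\|(p,h)\|_{L^2L^2}+r$, we can absorb the last term and let $T\to\infty$.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{Proof of Proposition \ref{limit}}

Proposition \ref{global} with $\e=0$ and $s=5$ gives the unique solution, with $\|V_0\|_{X^5}+\|\n m_0\|_{L^2H^5}\lesssim e_0$. Hence
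\[
\p_tm_0-\Delta m_0=-(1+m_0)\dv u_0-u_0\cdot\n m_0
\]
is $O(e_0)$ in $L^2H^5$. The remaining bounds on $m_0$ in $\E_{ma}$ and $\D_{ma}$ follow from the identity
\[
\|\p_tm-\Delta m\|_5^2=\|\p_tm\|_5^2+\|\Delta m\|_5^2+\frac d{dt}\|\n m\|_5^2,
\]
applied to frequency truncations $m$ of $m_0$.

Next apply Lemma \ref{stability} with $s=4$ on $(t',\infty)$ to $V_0$ and its translate $V_0(\cdot,\cdot+y)$. Dividing by $|y|$ and letting $y\to0$ along the axes gives $\|\n V_0(t)\|_4\lesssim\|\n V_0(t')\|_4$ for $t'\le t$. Therefore $t\|\n V_0(t)\|_4^2\lesssim\int_0^t\|\n V_0\|_4^2\,dt'\lesssim e_0^2$. \qed

\subsection{Proof of Theorem \ref{main}}

The data \eqref{data} satisfy $\|Y^{in}\|_{H^4}^2\lesssim\E^{in}$, so Proposition \ref{global} with $s=4$ gives a unique global solution $Y$. Both $Y$ and $\bar Y$ have the regularity \eqref{class}, hence so does $(g,u,\rho)=\e^{-1}(Y-\bar Y)$. Under the additional hypothesis in (i), $\Lambda^{-1}Y^{in}\in H^4$ by \eqref{product}, and Lemma \ref{low} applies to both $Y$ and $V_0$. Together with their dissipation bounds, it gives square integrability on $(0,\infty)$. This proves (i).

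By \eqref{limit-est} and \eqref{product},
\[
\|\bar Y\|_{X^4}+\|\bar h\|_{L^\infty H^5}+\|j_0\|_{L^\infty H^4}+\|(\n j_0,\p_tj_0)\|_{L^2H^4}\lesssim e_0 .
\]
Since $0\le1-\theta\le1-\theta^2\le\e^2$, it follows that $\|G_*\|_{L^2H^4}\lesssim\e e_0$. In the second line of $S_*$, all coefficients are $O(\e^2)$. They multiply either products covered by \eqref{product}, or the terms $Lu_0$ and $\n\p_tm_0$, which are first derivatives of functions in $L^2H^4$. That line is therefore $O(\e^2e_0)$ in $L^2(H^3\cap\dot H^{-1})$. Finally,
\[
(g,u,\rho)(0)=(g^{in},u^{in},\rho^{in})+(1-\theta)\big(j_0^{in}\cdot v\M,\ \e^{-1}u_0^{in},\ 0\big)
\]
has squared $H^4$ norm $O(\E^{in})$. Apply Lemma \ref{stability} with $s=4$ to $Y$ and $\bar Y$, divide by $\e$, square, and add \eqref{limit-est}. We obtain
\[
\sup_{t<T}\E_\theta+\int_0^T\D_\theta\,dt\lesssim\E^{in}
+\frac{[\theta^2(1+\e^2)-1]^2}{\e^2}\,\|\p_tu_0\|_{L^2(0,T;H^3\cap\dot H^{-1})}^2 .
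\]
For $\theta=\theta_\e$ the last term vanishes, which proves (ii).

For $\theta=1$ its coefficient is $\e^2$. The equation $\p_tu_0=-\n(m_0+\kappa h_0)-Lu_0+\mathcal S(u_0,h_0)$ and Lemma \ref{lipschitz} give
\[
\|\p_tu_0\|_{L^2(0,T;H^3\cap\dot H^{-1})}^2\lesssim e_0^2+\|V_0\|_{L^2(0,T;L^2)}^2 .
\]
The last term is $O(Te_0^2)$ by \eqref{limit-est}, and $O(e_0^2+\|V_0^{in}\|_{\dot H^{-1}}^2)$ by Lemma \ref{low}. This proves (iii). \qed

\subsection{Proof of Corollary \ref{pointwise}}

Take $\theta=\theta_\e$ in \eqref{expansion}. Since $H^4\subset L^\infty$ on both $\R^6$ and $\R^3$, \eqref{est-slow} gives the claim with $V_0(\theta t)$ in place of $V_0(t)$. By \eqref{NSS} and \eqref{limit-est},
\[
\|V_0(t)\|_{L^\infty}+\|\p_tV_0(t)\|_{L^\infty}\lesssim\|\n V_0(t)\|_3\lesssim e_0t^{-1/2}.
\]
We may either integrate $\p_tV_0$ over $[\theta t,t]$ or bound the two values separately. Thus
\[
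\|V_0(t)-V_0(\theta t)\|_{L^\infty}\lesssim e_0\min\{\e^2t^{1/2},\,t^{-1/2}\}\le\e e_0 ,
\]
and the corollary follows. \qed

\subsection{Proof of Proposition \ref{counter}}

The function $\psi$ is real and belongs to every $H^k$. In both cases $\E^{in}\sim\eta^2$, so Theorem \ref{main} applies.

(i) Let $q=m_0+\kappa h_0$. For both values of $\theta$, \eqref{expansion} gives
\[
\int f^\e dv+\kappa\rho^\e=1+\kappa+q(\theta t)+\e(a+\kappa\rho).
\]
Comparing the two expressions and using \eqref{est-slow}, we find
\begin{equation}\label{compare}
\|q(t)-q(\theta_\e t)\|_0\lesssim\e\,\E_1(t)^{1/2}+\e\eta .
\end{equation}
We bound the left side from below. Let $c^2=1+\kappa$, and take $p,G_0,\Sigma$ from the proof of Lemma \ref{low}, applied to $V_0$. Then
\[
\p_tq+c^2\dv p=\dv(\n m_0-G_0),\qquad \p_tp+\n q=\dv\Sigma-Lp,\qquad (q,p)(0)=(\psi,0).
\]
By \eqref{conservative}, $\|(G_0,\Sigma)\|_0\lesssim\|V_0\|_{L^\infty}\|V_0\|_1\lesssim\|\n V_0\|_1$. So both right sides are divergences of fields that are $O(\eta)$ in $L^2(0,\infty;L^2)$. The homogeneous system preserves $\|q\|_0^2+c^2\|p\|_0^2$ and commutes with the Fourier projection $\Pi$ onto $\{\e^5\le|\xi|\le2\e^5\}$. By Duhamel's formula,
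\begin{equation}\label{wave}
\big\|\Pi\big(q(t)-\cos(ct\Lambda)\psi\big)\big\|_0\lesssim\e^5t^{1/2}\eta\le\e\eta\qquad\text{for }t\le T:=\e^{-8}.
\end{equation}
On this annulus $(1-\theta_\e)|\xi|T\sim\e^{-1}$, so
\[
\frac1T\int_0^T\big(\cos(ct|\xi|)-\cos(c\theta_\e t|\xi|)\big)^2dt=1+O(\e).
\]
Also $\|\Pi\psi\|_0^2\sim\eta^2\int_{\e^5}^{2\e^5}k^{-4/5}dk\sim\e\eta^2$. By Plancherel's theorem and \eqref{wave}, for small $\e$ there is $t\le T$ with $\|q(t)-q(\theta_\e t)\|_0\gtrsim\e^{1/2}\eta$. Now \eqref{compare} gives $\E_1(t)\gtrsim\e^{-1}\eta^2$.

(ii) Here $V_0=0$ and $\p_t\rho=-\dv(\rho^\e u)$, with $\rho^\e$ bounded. Suppose that $(u,\rho)\in L^2(0,\infty;L^2)$. Then $|\widehat\psi(\xi)|^2\le2|\xi|\int_0^\infty|\widehat\rho|\,|\widehat{\rho^\e u}|\,dt$ for almost every $\xi$. Hence $|\xi|^{-1}|\widehat\psi|^2$ is integrable, which is false. \qed

\appendix

\section{Solvability of the linear system}\label{app}

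We complete the proof of Proposition \ref{linear}. Fix $\e$ and $T<\infty$. In this appendix, constants other than $C_0$ may depend on $\e$, $T$ and $w$. The case $T=\infty$ follows because $C_0$ does not depend on $T$. We use two classical facts.

\smallskip
\textit{Lions' theorem} \cite[Theorem 10.9]{Brezis}. Let $\mathcal V\subset\mathcal H$ be a dense continuous embedding of separable Hilbert spaces. Let $\mathcal B(t):\mathcal V\to\mathcal V'$ be linear, measurable in $t$ and uniformly bounded, with $\la\mathcal B(t)y,y\ra\ge c\|y\|_{\mathcal V}^2-C\|y\|_{\mathcal H}^2$ for some $c>0$. For any datum in $\mathcal H$ and any $\ell\in L^2\mathcal V'$, the equation $y'+\mathcal By=\ell$ has a unique solution in $L^2\mathcal V\cap H^1\mathcal V'$. This space embeds in $C([0,T];\mathcal H)$, and $\frac d{dt}\|y\|_{\mathcal H}^2=2\la y',y\ra$ in it.

\smallskip
\textit{Friedrichs' lemma} \cite[Lemma 17.1.5]{Hormander}. Let $w$ be Lipschitz, $y\in L^2$, and let $\varphi_n$ be standard mollifiers. Then $\varphi_n*(w\cdot\n y)-w\cdot\n(\varphi_n*y)$ has $L^2$ norm at most $C\|\n w\|_{L^\infty}\|y\|_0$ and tends to $0$ in $L^2$.

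\smallskip
\textbf{Existence.}
Let $J_n$ be the Fourier projection in $x$ onto $\{|\xi|\le n\}$. Replace $Y^{in},G,S,R$ and $wh$ in \eqref{lin} by their images under $J_n$. Take $\mathcal H=J_nH^s$ and $\mathcal V=\{Y\in\mathcal H:\|F\|_{s,\nu}<\infty\}$, or $\mathcal V=\mathcal H$ if $\e=0$. On these spaces $x$-derivatives are bounded, and \eqref{garding} supplies the lower bound and the source estimate in Lions' theorem. We obtain solutions $Y_n$ for which Steps 1--4 are legitimate. The extra $J_n$ drops out of each pairing, since it is self-adjoint and $J_nY_n=Y_n$. So $Y_n$ satisfies \eqref{lin-est}. By linearity, a weak-$*$ limit point solves \eqref{lin} and satisfies \eqref{lin-est}.

\smallskip
\textbf{Uniqueness.}
Let $Y\in L^\infty H^s$ be a solution with zero datum and sources. Perform the $L^2$ energy estimate. If $\e>0$, test the kinetic equation against $\chi_k^2F$, where $\chi_k(v)=\chi(v/k)$ and $\chi\in C_c^\infty$ equals $1$ near $0$, and use
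\[
\la\LL F,\chi_k^2F\ra_0=\|\A(\chi_kF)\|_0^2-\|F\n_v\chi_k\|_0^2\ge-C\|F\|_0^2 .
\]
The coupling terms $U\cdot v\M$ and $K=\e^{-1}b-U$ are bounded in $L^2$ by $C\|Y\|_0$, and $\dv w$ is bounded. Letting $k\to\infty$ gives $\|Y(t)\|_0^2\le C\int_0^t\|Y\|_0^2\,dt'$. If $\e=0$, the identity of Step 1 at level $0$ gives the same bound. Hence $Y=0$.

\smallskip
\textbf{Continuity in time.}
We have $U\in L^2H^{s+1}\cap H^1H^{s-1}\subset C([0,T];H^s)$, and the same holds for $F$ if $\e=0$. If $\e>0$, then $J_n$ commutes with the kinetic equation, and $J_nF$ is continuous in $H^s$ by the embedding in Lions' theorem. With $J=J_n-J_{n'}$, \eqref{garding} gives
\[
\sup_t\|JF\|_{H^s}^2\le C\big(\|JF^{in}\|_{H^s}^2+\|J(F,U,G)\|_{L^2H^s}^2\big)\longrightarrow0\qquad(n,n'\to\infty).
\]
So $F$ is continuous in $H^s$. Finally, for $|\alpha|\le s$, the function $y=\p_x^\alpha h\in L^\infty L^2$ satisfies $\p_ty+w\cdot\n y\in L^2L^2$ by \eqref{commutator}. Friedrichs' lemma and the $L^2$ estimate for $\p_t+w\cdot\n$ show that $\varphi_n*y$ is a Cauchy sequence in $C([0,T];L^2)$. Thus $h$ is continuous in $H^s$. \qed

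\begin{thebibliography}{99}

\bibitem{Brezis} H. Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, 2011.

\bibitem{CDM} J. A. Carrillo, R. Duan and A. Moussa, Global classical solutions close to equilibrium to the Vlasov--Fokker--Planck--Euler system, \emph{Kinet. Relat. Models} 4 (2011).

\bibitem{CG} J. A. Carrillo and T. Goudon, Stability and asymptotic analysis of a fluid-particle interaction model, \emph{Comm. Partial Differential Equations} 31 (2006).

\bibitem{CJ} Y.-P. Choi and J. Jung, Quantitative light-particle limit for the Vlasov--Fokker--Planck--Navier--Stokes system, arXiv:2601.19110.

\bibitem{DFT} R. Duan, M. Fornasier and G. Toscani, A kinetic flocking model with diffusion, \emph{Comm. Math. Phys.} 300 (2010).

\bibitem{FQW} Z. Fang, K. Qi and H. Wen, The small Deborah number limit for the compressible fluid-particle flows, arXiv:2602.14412.

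\bibitem{FQW2} Z. Fang, K. Qi and H. Wen, The small Deborah number limit for the fluid-particle flows: incompressible case, arXiv:2610.39204.

\bibitem{GHMZ} T. Goudon, L. He, A. Moussa and P. Zhang, The Navier--Stokes--Vlasov--Fokker--Planck system near equilibrium, \emph{SIAM J. Math. Anal.} 42 (2010).

\bibitem{GJV} T. Goudon, P.-E. Jabin and A. Vasseur, Hydrodynamic limit for the Vlasov--Navier--Stokes equations. I. Light particles regime, \emph{Indiana Univ. Math. J.} 53 (2004), 1495--1515.

\bibitem{GW} Y. Guo and Y. Wang, Decay of dissipative equations and negative Sobolev spaces, \emph{Comm. Partial Differential Equations} 37 (2012).

\bibitem{Hormander} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{LMW} F. Li, Y. Mu and D. Wang, Strong solutions to the compressible Navier--Stokes--Vlasov--Fokker--Planck equations: global existence near the equilibrium and large time behavior, \emph{SIAM J. Math. Anal.} 49 (2017).

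\bibitem{LS} H.-L. Li and L.-Y. Shou, Global existence and vanishing viscosity limit of the compressible Navier--Stokes--Vlasov--Fokker--Planck system in critical spaces, arXiv:2609.17362.

\bibitem{LW} J. Li and H. Wen, Global hydrodynamic limit of the incompressible Navier--Stokes/Vlasov--Fokker--Planck system with large data, arXiv:2610.25696.

\bibitem{Majda} A. Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.

\bibitem{Marble} F. E. Marble, Dynamics of dusty gases, \emph{Annu. Rev. Fluid Mech.} 2 (1970).

\bibitem{MN} A. Matsumura and T. Nishida, The initial value problem for the equations of motion of viscous and heat-conductive gases, \emph{J. Math. Kyoto Univ.} 20 (1980).

\bibitem{MV} A. Mellet and A. Vasseur, Asymptotic analysis for a Vlasov--Fokker--Planck/compressible Navier--Stokes system of equations, \emph{Comm. Math. Phys.} 281 (2008), 573--596.

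\end{thebibliography}

\end{document}
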